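\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}
\numberwithin{equation}{section}
\title{{\bf Density of the contact set for the divisible sandpile near criticality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{minipage}{12 true cm}{\bf Abstract:} \ The divisible sandpile with i.i.d.\ masses of mean $1-\epsilon$ is a random obstacle problem on $\Z^d$, whose contact set consists of the sites that have not toppled. We show that for $d\le3$ the density of this set at time $t$ is of order $\epsilon+t^{-d/4}$, for every law with enough moments, and that the contact set of the scaling limit has Hausdorff dimension $d/2$. For Gaussian masses we show that the final density is of order $\epsilon$ if $d=4$, and asymptotic to an explicit multiple of $\epsilon\sqrt{\log(1/\epsilon)}$ if $d\ge5$.
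\end{minipage}

\section{Introduction}

Let $\{\xi(x)\}_{x\in\Z^d}$ be i.i.d.\ random variables with mean zero, and let $0\le\epsilon\le1$. Place the mass $1-\epsilon+\xi(x)$ at the site $x$. At each time step, every site with mass above one topples: it keeps one unit and shares the rest equally among its $2d$ neighbours. The odometer $u_t(x)$ is the mass that $x$ has sent to each neighbour in the first $t$ steps. For $\epsilon>0$ it increases to the least solution $u_\infty$ of the obstacle problem
$$u\ge0,\qquad \Delta u\le\epsilon-\xi,\qquad \Delta u=\epsilon-\xi\ \mbox{ on }\{u>0\},$$
where $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. We ask how fast the density of the contact set
$$Z_t=\{x\in\Z^d:\ u_t(x)=0\}$$
vanishes as $\epsilon\to0$ and $t\to\infty$.

The density of the contact set is the order parameter of random obstacle problems. Caffarelli, Souganidis and Wang [CSW] and Caffarelli and Mellet [CM] identify effective coefficients as the critical values at which it becomes positive. The divisible sandpile was introduced by Levine and Peres [LP]. Levine, Murugan, Peres and Ugurcan [LMPU] proved that $u_\infty$ is finite for $\epsilon>0$, and infinite for $\epsilon=0$ if the variance is positive and finite. Bou-Rabee, Peres and Sava-Huss [BPS] represented $u_t$ as an optimal stopping value. The closest earlier work is that of Bou-Rabee and Panagiotis [BP], who found the growth rate and scaling limits of $u_t$ at $\epsilon=0$. For $d\le3$ they bound the lower tail of $u_t(0)$ from above by a power, using a Gaussian persistence estimate at sparse times. For $d\ge5$ and $\epsilon=0$ they also describe how the sites of $Z_t$ arise.

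When $d=1$, $Z_\infty$ is the set where an integrated random walk with drift touches its convex minorant. The exponents in this case go back to Sinai [S1,2]; see also Dembo, Ding and Gao [DDG]. Those arguments use the order structure of the line. To our knowledge, the order of the density was not known for $d=2,3,4$, and its behaviour as $\epsilon\to0$ was not known for $d\ge5$.

For $d\le3$ we assume that, for some $M<\infty$,
\begin{equation}\label{hyp}
\EE\,\xi(0)^2\ge M^{-1},\qquad \EE|\xi(0)|^q\le M,\qquad\mbox{where}\quad
\left\{\begin{array}{ll}q>2&\mbox{if }d=1,2,\\ q>6&\mbox{if }d=3.\end{array}\right.
\end{equation}
The law may be discrete and may depend on $\epsilon$. For example, Poisson masses of mean $1-\epsilon\ge1/2$ satisfy (\ref{hyp}) uniformly. Constants $c,C$, and those implicit in $\asymp$, depend only on $d,q,M$. We write $Q_R=\{x\in\Z^d:|x|_\infty\le R\}$ for integers $R\ge0$.

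Our results are the following.

\medskip
{\bf Theorem 1.1.} \textit{Let $d\le3$ and assume (\ref{hyp}). Let $t\in\{1,2,\dots,\infty\}$ and suppose that $\delta=\epsilon+t^{-d/4}$ is positive. Then for all $R\ge1$ and $K\ge1$:}

(i) \ $\PP(u_t(0)=0)\asymp\delta$;

(ii) \ $\PP(Q_R\cap Z_t\ne\emptyset)\asymp\min\{1,\ \delta R^{d/2}\}$;

(iii) \ $\PP(u_t(0)\le K)\asymp\min\{1,\ \delta K^{d/(4-d)}\}$.
\medskip

By (i) and (ii), a cube of radius $R\le\delta^{-2/d}$ that meets $Z_t$ contains on average about $R^{d/2}$ of its points. This fractal structure persists in the scaling limit. For $d\le3$, $\epsilon=0$ and masses with an exponential moment, [BP, Theorem 1.3(i)(b)] states that the multilinear interpolation $U_L$ of $x/L\mapsto L^{d/2-2}u_{L^2}(x)$ converges in law, locally uniformly, to a continuous field ${\cal U}$ on $\R^d$. This field is the value of a Brownian optimal stopping problem in a white noise, and it is a translation covariant function of that noise. It depends on the law of the masses only through a constant factor, which we fix by taking the variance to be one.

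\medskip
{\bf Corollary 1.2.} \textit{Let $d\le3$. Almost surely, $\{{\cal U}=0\}$ has Hausdorff dimension $d/2$ and locally finite $d/2$-dimensional Hausdorff measure. Moreover $\PP({\cal U}(0)\le K)\asymp K^{d/(4-d)}$ for $0<K\le1$.}
\medskip

Next we consider $d\ge4$. Let $G$ be the Green function, so that $-\Delta G=\one_{\{0\}}$.

\medskip
{\bf Theorem 1.3.} \textit{Let $\xi(0)$ be standard Gaussian. If $d=4$, then $\PP(u_\infty(0)=0)\asymp\epsilon$ for $0<\epsilon\le1$. If $d\ge5$, then as $\epsilon\to0$,
$$\PP(u_\infty(0)=0)=(1+o(1))\,\frac{G(0)}{\|G\|_{\ell^2}}\ \epsilon\,\sqrt{2\log(1/\epsilon)} .$$}

Thus for Gaussian masses the density is of order $\epsilon$ exactly when $d\le4$. We do not treat other laws for $d\ge4$, and for $d\le4$ we do not prove that the density divided by $\epsilon$ has a limit.

Conservation of mass determines how much mass is missing, on average, from the sites of $Z_t$. The difficulty is to find how many sites share it, since this requires control of the noise conditioned on a rare event. That fluctuations of the mass leave a density $t^{-d/4}$ is familiar from annihilating random walks [BL]. Stationarity was used to compute a persistence exponent by Molchan [M].

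\section{Proof of the Main Theorems}

For $f:\Z^d\to\R$, let $u_t[f]$ be the odometer for the initial masses $1+f$, and put $f_t=f+\Delta u_t[f]$. We call $e_t=(f_t)_+$ the excess and $D_t=(f_t)_-$ the deficit. Unless stated otherwise, $f=\xi-\epsilon$. Let $X_k$ be simple random walk, with expectation ${\bf E}_x$ and transition operator $P$. The toppling rule reads
\begin{equation}\label{rule}
u_{t+1}=u_t+\frac{e_t}{2d},\qquad f_{t+1}=Pe_t-D_t .
\end{equation}
Hence $e_{t+1}\le Pe_t$, $D_{t+1}\le D_t$, and $D_t=0$ outside $Z_t$. The map $f_t\mapsto f_{t+1}$ is monotone and conserves mass. So if $g\le f$, then
\begin{equation}\label{mono}
g_t\le f_t,\qquad\mbox{and}\quad \sum(f_t-g_t)=\sum(f-g)\ \mbox{ if $f-g$ has finite support.}
\end{equation}
By [BPS, Theorem 3.2], for $t<\infty$,
\begin{equation}\label{stop}
u_t[f](x)=\frac1{2d}\,\sup_{\tau\le t}{\bf E}_x\sum_{k<\tau}f(X_k),
\end{equation}
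where the supremum is over stopping times. Thus $u_t[f](x)$ is a convex nondecreasing function of finitely many values of $f$. By optional stopping, if $g+\Delta h\le f$, then
\begin{equation}\label{comp}
u_t[g](x)\le u_t[f](x)+2\,{\bf E}_x\max_{k\le t}|h(X_k)| .
\end{equation}

The theorems follow from two lemmas. In the first we write $\alpha=2-d/2$.

\medskip
{\bf Key Lemma I.} \textit{Let $d\le3$, assume (\ref{hyp}), and let $1\le t<\infty$, $R\ge1$ and $p=\delta R^{d/2}$. Then:}

{\bf (a)} \ $\EE D_t(0)\asymp\delta$;

{\bf (b)} \ $\PP(\min_{Q_R}u_t\le R^\alpha)\le Cp$;

{\bf (c)} \ \textit{if $p\le2$, then $\PP\big(Q_R\cap Z_t\ne\emptyset,\ \sum_{Q_R}u_t\le C_0R^\alpha|Q_R|\big)\ge cp$, for a constant $C_0$;}

{\bf (d)} \ \textit{if $p\le2$ and $q>6$, then $\EE\big(\sum_{Q_R}D_t\big)^2\le CR^dp$.}
\medskip

For the second lemma let $\epsilon>0$, and write $u=u_\infty$, $Z=Z_\infty$ and $D=\lim D_t$. By [LMPU, Proposition 3.1 and Lemma 4.2], $u$ is almost surely finite and $\EE D(0)=\epsilon$. Also $D=\epsilon-\xi-\Delta u$, and $D=0$ outside $Z$. Define
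$$a=\PP(0\in Z),\qquad A=\frac a\epsilon,\qquad \nu=\PP(\,\cdot\mid 0\in Z),\qquad b(x)=-\frac1\epsilon\,\EE[\xi(x)D(0)] .$$
For $x\in Q_r$, let $h_r(x)$ be the probability that the walk from $x$ visits $0$ before leaving $Q_r$. Set $h_r=0$ elsewhere. Then $h_r$ increases to $h_\infty=G/G(0)$. Let $\Phi$ be the standard normal distribution function.

\medskip
{\bf Key Lemma II.} \textit{Let $d\ge4$ and $0<\epsilon\le1$, and let $\xi(0)$ be standard Gaussian. Then:}

{\bf (a)} \ \textit{$b(0)=A$, and $A\,\nu(Z\cap Q_r=\{0\})\,h_r\le b\le Ah_\infty$ for every $r\ge0$;}

{\bf (b)} \ \textit{$A\ge c$ and $\|b\|_2\le\sqrt{2\log(1/a)}+\sqrt2$;}

{\bf (c)} \ \textit{$\nu(y\in Z)\le\exp\big\{-\frac18\big(\|b-b(\cdot-y)\|_2-3\big)_+^2\big\}$ for every $y$;}

{\bf (d)} \ \textit{if $d\ge5$ and $a<1/2$, then $A\ge|\Phi^{-1}(a)|/\|h_\infty\|_2$.}
\medskip

We first deduce the results of Section 1 from these lemmas.

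\medskip
{\bf Proof of Theorem 1.1:} The three events decrease in $t$ to the corresponding events for $t=\infty$, so we may assume that $t<\infty$. The upper bounds follow from Key Lemma I (b). For (i) take $R=1$, and for (iii) take $R=\lceil K^{1/\alpha}\rceil$, noting that $d/(2\alpha)=d/(4-d)$.

Since $\delta\le2$, there is a largest integer $R_*\ge1$ with $\delta R_*^{d/2}\le2$, and $\delta R_*^{d/2}\ge c$. Key Lemma I (c), at the scale $\min(R,R_*)$, gives the lower bound in (ii). The case $R=1$ and stationarity then give the lower bound in (i).

On the event in (c), at least half of the sites of $Q_R$ have $u_t\le2C_0R^\alpha$. By stationarity,
$$\PP(u_t(0)\le2C_0R^\alpha)\ge c\,\delta R^{d/2}\qquad\mbox{for }1\le R\le R_* .$$
If $K\ge2C_0$, the lower bound in (iii) follows with $R=\min\{R_*,\lfloor(K/2C_0)^{1/\alpha}\rfloor\}$. If $K<2C_0$, it follows from (i). \hfill$\Box$

\medskip
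{\bf Proof of Corollary 1.2:} Take standard Gaussian $\xi$, $q=7$, $\epsilon=0$ and $t=L^2$, so that $\delta=L^{-d/2}$. The estimate for ${\cal U}(0)$ follows from Theorem 1.1 (iii) and the portmanteau theorem.

Let $0<r<1$. The condition $\min_{[-r,r]^d}U<r^\alpha$ is open in the locally uniform topology. Hence Key Lemma I (b), with $R=\lceil rL\rceil$, gives
$$\PP\big({\cal U}\mbox{ has a zero in }[-r,r]^d\big)\le Cr^{d/2}.$$
If $N_j$ is the number of dyadic subcubes of $[0,1]^d$ of side $2^{-j}$ that meet $\{{\cal U}=0\}$, then $\EE N_j\le C2^{jd/2}$. By Fatou's lemma, $\liminf 2^{-jd/2}N_j<\infty$ almost surely. So the $d/2$-dimensional measure of the zero set is locally finite.

For the lower bound, let $\mu_L$ be the measure that gives mass $L^{-d/2}D_t(x)$ to the point $x/L$ for each $x\in Q_L$. By Key Lemma I (a) and (d), its total mass has mean at least $c$ and second moment at most $C$. Fix $r\le1/4$, put $R=\lceil rL\rceil$, and cover $Q_L$ by $Cr^{-d}$ translates of $Q_R$. Applying (d) to the concentric translates of $Q_{2R}$ gives, for large $L$,
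\begin{equation}\label{pair}
\EE\,(\mu_L\otimes\mu_L)\{|x-y|_\infty<r\}\le Cr^{-d}L^{-d}R^d(R/L)^{d/2}\le Cr^{d/2}.
\end{equation}
The pairs $(U_L,\mu_L)$ are tight. Let $({\cal U},\mu)$ be a subsequential limit in law. Since $\int U_L\,d\mu_L=0$, the measure $\mu$ is supported on $\{{\cal U}=0\}$. By uniform integrability, $\mu\ne0$ with positive probability. By lower semicontinuity, (\ref{pair}) holds for $\mu$, so
$$\EE\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty\qquad\mbox{for every }s<d/2 .$$
By Frostman's energy criterion, the zero set has dimension at least $d/2$ with positive probability. This dimension is a translation invariant function of the white noise, so by ergodicity it is almost surely constant. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.3:} Since $G(y)\le G(0)-1/(2d)$ for $y\ne0$, Key Lemma II (a) gives
\begin{equation}\label{near}
\|b-b(\cdot-y)\|_2\ge b(0)-b(-y)\ge cA\qquad\mbox{for }y\ne0 .
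\end{equation}

Let $d=4$. By Key Lemma II (b), we only have to bound $A$ from above. Suppose that $\nu(Z\cap Q_r=\{0\})\ge1/2$ for some $r\ge0$, and let $|y|_\infty=r+1$. We have $G(x)\asymp(1+|x|)^{-2}$. By the maximum principle, $h_r\ge h_\infty-C(1+r)^{-2}$ on $Q_r$. So for $r\ge1$ and $|x|_\infty\le r/2$,
$$b(x)-b(x-y)\ge A\big(c(1+|x|)^{-2}-Cr^{-2}\big).$$
For large $r$, we square this and sum over $|x|\le c'r$ with $c'$ small. For bounded $r$ we use (\ref{near}). In both cases,
\begin{equation}\label{far}
\|b-b(\cdot-y)\|_2^2\ge c_0A^2\log(r+2),
\end{equation}
where $c_0>0$ is an absolute constant.

Assume that $A$ is so large that
$$c_0A^2\log2\ge36\qquad\mbox{and}\qquad\sum_{y\ne0}(1+|y|_\infty)^{-c_0A^2/32}\le\frac12 .$$
We claim that $\nu(y\in Z)\le(1+|y|_\infty)^{-c_0A^2/32}$ for every $y\ne0$. If this holds on $Q_r\setminus\{0\}$, which is empty for $r=0$, then $\nu(Z\cap Q_r=\{0\})\ge1/2$. Then (\ref{far}) and Key Lemma II (c) give the claim for $|y|_\infty=r+1$, and the claim follows by induction. Summing it, we get $\nu(Z=\{0\})\ge1/2$. This is impossible, because the events $\{Z=\{x\}\}$, $x\in\Z^4$, are disjoint and equally likely. So $A$ is bounded by an absolute constant.

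Now let $d\ge5$. By Key Lemma II (a) and (b), $c\le A\le\sqrt{2\log(1/a)}+\sqrt2$. Hence $a\to0$ and $\log(1/a)\sim\log(1/\epsilon)$ as $\epsilon\to0$. Part (d) gives
$$A\ge(1-o(1))\,\frac{\sqrt{2\log(1/\epsilon)}}{\|h_\infty\|_2}.$$
In particular $A\to\infty$. By (\ref{near}) and part (c), $\nu(Z\cap Q_r=\{0\})\to1$ for each fixed $r$. Parts (a) and (b) then give
$$(1-o(1))\,A\,\|h_r\|_2\le\|b\|_2\le(1+o(1))\sqrt{2\log(1/\epsilon)} .$$
Letting $r\to\infty$ completes the proof. \hfill$\Box$

\section{Proof of Key Lemma I}

Throughout this section $d\le3$ and $1\le t<\infty$. There are five steps.

\medskip
{\bf Step 1:} Define a seminorm that measures the noise at scale $R$.

{\bf Step 2:} Estimate the excess and the mean deficit, which gives (a).

{\bf Step 3:} Show that a change of the noise at scale $R$ can be absorbed at a larger scale.

{\bf Step 4:} Combine Step 3 with conservation of mass and Harris' inequality, which gives (b).

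{\bf Step 5:} Bound the deficit of a cube that meets $Z_t$, which gives (c) and (d).

\subsection{The noise at scale $R$}

For $d=1,2$, let $G$ be the negative multiple of the potential kernel that satisfies $-\Delta G=\one_{\{0\}}$. The asymptotics of $G$ [LL, Theorems 4.3.1 and 4.4.4] give $|G(x)-G(y)|\le C(1+|x|)^{1-d}$ for $x\sim y$. It follows that for $0<\theta<1$ and all $x,y$,
\begin{equation}\label{hold}
|G(x)-G(y)|\le C_\theta|x-y|^\theta\big[(1+|x|)^{2-d-\theta}+(1+|y|)^{2-d-\theta}\big].
\end{equation}
Indeed, let $|x|\le|y|$. If $|x-y|\le|y|/2$, sum the gradient bound along a shortest path. Otherwise $|x-y|\asymp|y|$, and the left side is at most $C|y|$, $C\log(4|y|/(1+|x|))$ or $C(1+|x|)^{-1}$ for $d=1,2,3$ respectively.

For $\eta:\Z^d\to\R$ and $R\ge1$, define
$$\|\eta\|_R=R^{-\alpha}\,\mathop{\rm osc}_{Q_{4R}}\ G*(\eta\one_{Q_R}),\qquad S_R=\|\xi\|_{8R},\qquad k_R=R^{-d/2}\one_{Q_R}.$$
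The seminorm $\|\eta\|_R$ depends only on the values of $\eta$ in $Q_R$. Put $\gamma=2$ if $d=1,3$, put $\gamma=\min(2,q/2)$ if $d=2$, and let $\kappa=\gamma d/2$. Then
\begin{equation}\label{exps}
\gamma\alpha\ge1,\qquad\kappa\le3,\qquad\kappa+1<q .
\end{equation}
Fix a smooth $\varphi:\R^d\to[0,1]$ that equals $1$ on $[-2,2]^d$ and is supported in $(-3,3)^d$. Let $\varphi_R(x)=\varphi(x/R)$, so that $|\Delta\varphi_R|\le CR^{-2}\one_{Q_{3R}}$.

\medskip
{\bf Proposition A.} (i) \textit{For every $\eta$ there is a function $h$, supported in $Q_{3R}$, with
$$|h|\le\|\eta\|_RR^\alpha,\qquad|\Delta h+\eta\one_{Q_R}|\le C\|\eta\|_R\,k_{3R}.$$}

(ii) \textit{$\EE\|\xi\|_R^q\le C$.}

(iii) \textit{$\|k_r\|_R\le C(r/R)^{1/\gamma}$ for $1\le r\le R$.}

(iv) \textit{$|\sum\varphi_R\xi|\le CS_RR^{d/2}$. If $v\ge0$, $\lambda\ge0$, and $\Delta v\le-\xi+\lambda R^{-d/2}$ on $Q_{8R}$, then
$$\sum_{Q_{3R}}v\le CR^d\Big(\min_{Q_R}v+(S_R+\lambda)R^\alpha\Big).$$}

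{\bf Proof:} (i) Let $H=G*(\eta\one_{Q_R})$ and $h=\varphi_R\,(H-H(0))$. Then
$$(\Delta h+\eta\one_{Q_R})(x)=(H(x)-H(0))\Delta\varphi_R(x)+\sum_{y\sim x}(\varphi_R(y)-\varphi_R(x))(H(y)-H(x)).$$
An edge contributes to the sum only if both endpoints have $\ell^\infty$ norm between $2R$ and $3R$. As $H$ is harmonic outside $Q_R$, the difference estimate [LL, Theorem 6.3.8] gives $|H(y)-H(x)|\le C\|\eta\|_RR^{\alpha-1}$ on such edges. Since $\alpha-2=-d/2$, the claim follows.

(ii) By (\ref{hyp}) we can choose $\theta$ with $d/q<\theta<\min(1,\alpha)$. Let $H=G*(\xi\one_{Q_R})$. For $x,y\in Q_{4R}$, the Marcinkiewicz--Zygmund inequality and (\ref{hold}) give
$$\|H(x)-H(y)\|_{L^q}\le C\Big(\sum_{z\in Q_R}|G(x-z)-G(y-z)|^2\Big)^{1/2}\le C|x-y|^\theta R^{\alpha-\theta}.$$
For $x\in Q_{4R}$, let $x_j$ be obtained by rounding each coordinate towards zero to a multiple of $2^j$. Then $x_0=x$, and $x_j=0$ once $2^j>4R$. For $2^j\le4R$ there are at most $C(R/2^j)^d$ pairs $(x_j,x_{j+1})$. Hence
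$$\Big\|\max_{Q_{4R}}|H-H(0)|\Big\|_{L^q}\le C\sum_{2^j\le4R}(R/2^j)^{d/q}\,2^{j\theta}R^{\alpha-\theta}\le CR^\alpha .$$

(iii) The oscillation of $G*\one_{Q_r}$ on $Q_{4R}$ is at most $CrR$, $Cr^2\log(2R/r)$ or $Cr^2$ for $d=1,2,3$ respectively. So $\|k_r\|_R$ is at most $C(r/R)^{1/2}$ if $d=1,3$, and at most $C(r/R)\log(2R/r)$ if $d=2$. In the last case we use $\gamma>1$.

(iv) Let $H=G*(\xi\one_{Q_{8R}})$. The first bound follows from $\sum\varphi_R\xi=-\sum(H-H(0))\Delta\varphi_R$. For the second, set
$$w=v-H+\max_{Q_{9R}}H+\frac{\lambda R^{-d/2}}{2d}\,(81dR^2-|x|^2).$$
This function is superharmonic on $Q_{8R}$, and $v\le w\le v+C(S_R+\lambda)R^\alpha$ on $Q_{9R}$. Consider the lazy walk killed on leaving $Q_{8R}$. Its transition probability from any point of $Q_R$ to any point of $Q_{3R}$ in $4dR^2$ steps is at least $cR^{-d}$; see [B]. Hence $\min_{Q_R}w\ge cR^{-d}\sum_{Q_{3R}}w$. \hfill$\Box$

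\subsection{The excess and the mean deficit}

Put $W_R=R^{d/2}\max_{Q_{8R}}e_t$. The first estimate below was proved in [BP] for masses with an exponential moment.

\medskip
{\bf Proposition B.} (i) \textit{$\|u_t(0)\|_{L^2}\le Ct^{\alpha/2}$.}

(ii) \textit{If $p\le2$, then $\|W_R\|_{L^2}\le CR^{d/2}t^{-d/4}\le Cp$.}

(iii) \textit{$\EE D_t(0)\asymp\delta$.}

\medskip
{\bf Proof:} (i) Let $L=\lceil\sqrt t\,\rceil$, and tile $\Z^d$ by the cubes $z+Q_L$ with $z\in(2L+1)\Z^d$. Put $T_z=\|\xi(z+\cdot)\|_L$, and let $T(x)$ be the sum of $T_z$ over $|z-x|_\infty\le3L$. Adding the functions that Proposition A (i) gives for these cubes, we obtain $h$ with
$$|h|\le L^\alpha T,\qquad\xi-\epsilon+\Delta h\le CL^{-d/2}T .$$
By (\ref{comp}) and (\ref{stop}), $u_t(0)\le CL^\alpha\,{\bf E}_0\max_{k\le t}T(X_k)$. Let $X^*=\max_{k\le t}|X_k|_\infty$. Then $\max_{k\le t}T(X_k)$ is at most the sum of $T_z$ over $|z|_\infty\le3L+X^*$. Minkowski's inequality, Proposition A (ii) and Doob's inequality give
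$$\|u_t(0)\|_{L^2}\le CL^\alpha\,{\bf E}_0(1+X^*/L)^d\le CL^\alpha .$$

(ii) The condition $p\le2$ implies $R\le4\sqrt t$. By (\ref{rule}), $e_t\le P^{t-k}e_k$ for $k\le t$, and $\sum_{k\le t/2}e_k\le2d\,u_t$. We average the first inequality over $0\le k\le t/2$ and use the Gaussian upper bound for the transition probabilities [B]. This gives
$$\max_{Q_{8R}}e_t\le\frac Ct\sum_yt^{-d/2}e^{-c|y|^2/t}\,u_t(y).$$
Now apply (i) and stationarity.

(iii) By stationarity $\EE\Delta u_t(0)=0$, so $\EE D_t(0)=\epsilon+\EE e_t(0)$. This is at least $\epsilon$, and by (ii) with $R=1$ it is at most $C\delta$. Summation by parts gives
\begin{equation}\label{bal}
\sum\varphi_RD_t=\sum\varphi_R\,(\epsilon-\xi+e_t)-\sum u_t\,\Delta\varphi_R .
\end{equation}
The centred variable $\sum\varphi_R\xi$ has $L^2$ norm at least $cR^{d/2}$ and $L^q$ norm at most $CR^{d/2}$. By H\"older's inequality, the mean of its negative part is at least $cR^{d/2}$. As the left side of (\ref{bal}) is nonnegative, (i) gives
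$$CR^d\,\EE D_t(0)\ge cR^{d/2}-CR^{d-2}t^{\alpha/2}=R^{d/2}\big(c-C(\sqrt t/R)^\alpha\big).$$
Taking $R=\lceil C'\sqrt t\,\rceil$ with $C'$ large, we obtain $\EE D_t(0)\ge ct^{-d/4}$. \hfill$\Box$

\medskip
This proves Key Lemma I (a).

\subsection{Change of scale}

We enlarge the event in (b) by removing a mass of order $R^{d/2}$ from $Q_R$. Define
$${\cal E}_R=\Big\{\xi:\ \min_{Q_R}u_t[\xi-\epsilon-k_R]\le R^\alpha\Big\}.$$
By monotonicity, ${\cal E}_R$ contains the event $\{\min_{Q_R}u_t\le R^\alpha\}$. By Proposition A (ii), there is a constant $m_0\ge1$ with $\PP(S_R\le m_0)\ge1/2$ for all $R$.

\medskip
{\bf Proposition C.} \textit{There is a constant $C_1\ge1$ with the following properties.}

(i) \textit{Let $m\ge1$ and $\xi\in{\cal E}_R$. If $\xi'=\xi$ outside $Q_{8R}$ and $\|\xi'-\xi\|_{8R}\le m$, then $\xi'\in{\cal E}_{R'}$ for every integer $R'\ge C_1m^\gamma R$.}

(ii) \textit{For $m\ge m_0$ and $R(m)=\lceil C_1(3m)^\gamma R\rceil$,
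$$\PP({\cal E}_R,\ m<S_R\le2m)\le Cm^{-q}\,\PP({\cal E}_{R(m)}).$$}

{\bf Proof:} (i) Proposition A (i), applied to $\xi'-\xi$ at the scale $8R$, gives $h_1$ with $|h_1|\le m(8R)^\alpha$ and
$$\xi'+\Delta h_1\le\xi-k_R+g,\qquad\mbox{where }g=Cm\,k_{24R}.$$
Let $R''=\lfloor R'/3\rfloor$. If $C_1$ is large, then $R''\ge24R$, and Proposition A (iii) gives $\|g\|_{R''}\le CC_1^{-1/\gamma}$. So for large $C_1$, Proposition A (i) applied to $g$ at the scale $R''$ gives $h_2$ with
$$|h_2|\le(R')^\alpha/4,\qquad g+\Delta h_2\le k_{R'} .$$
Adding the two inequalities, we get $\xi'-k_{R'}+\Delta(h_1+h_2)\le\xi-k_R$. By (\ref{comp}),
$$\min_{Q_R}u_t[\xi'-\epsilon-k_{R'}]\le R^\alpha+2m(8R)^\alpha+(R')^\alpha/2 .$$
Since $\gamma\alpha\ge1$, the right side is at most $(R')^\alpha$ when $C_1$ is large.

(ii) Let $\xi'$ be obtained from $\xi$ by resampling the values in $Q_{8R}$ independently, and let $S'=\|\xi'\|_{8R}$. Then $S'$ is independent of $\xi$, and $S_R$ is independent of $\xi'$. If $S_R\le2m$ and $S'\le m_0$, then $\|\xi'-\xi\|_{8R}\le3m$. So by (i),
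\begin{eqnarray*}
\tfrac12\,\PP({\cal E}_R,\ m<S_R\le2m)&\le&\PP({\cal E}_R,\ m<S_R\le2m,\ S'\le m_0)\\
&\le&\PP(S_R>m,\ \xi'\in{\cal E}_{R(m)})\\
&=&\PP(S_R>m)\,\PP({\cal E}_{R(m)}).
\end{eqnarray*}
Finally, $\PP(S_R>m)\le Cm^{-q}$ by Proposition A (ii). \hfill$\Box$

\subsection{Property (b)}

We first show that for every $\Lambda\ge1$ there are constants $R_\Lambda$ and $C_\Lambda$ such that
\begin{equation}\label{good}
\PP({\cal E}_R,\ S_R\le\Lambda)\le C_\Lambda\,\delta R^{d/2}\qquad\mbox{for }R\ge R_\Lambda .
\end{equation}
We may assume that $p\le2$, so that $\epsilon\le2R^{-d/2}$. Let $g=\xi-\epsilon-k_R$ and $v=u_t[g]$. By (\ref{mono}), $g+\Delta v=g_t\le e_t$. Hence, if $W_R\le1$, then $\Delta v\le-\xi+4R^{-d/2}$ on $Q_{8R}$. By Proposition A (iv), there is a constant $C_2$ such that
$${\cal E}_R\cap\{S_R\le\Lambda\}\cap\{W_R\le1\}\ \subset\ {\cal A}:=\Big\{\sum_{Q_{3R}}v\le C_2\Lambda R^{d+\alpha}\Big\}.$$
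Since $\PP(W_R>1)\le Cp$ by Proposition B (ii), it is enough to estimate $\PP({\cal A})$.

Let ${\cal B}=\{\sum\varphi_R\xi\le-NR^{d/2}\}$, with $N$ to be chosen. On ${\cal A}\cap{\cal B}$, (\ref{mono}) gives
\begin{eqnarray*}
-\sum\varphi_RD_t\ \le\ \sum\varphi_Rf_t&\le&\sum\varphi_Rg_t+\sum k_R\\
&\le&\sum\varphi_R\xi+\sum v\,\Delta\varphi_R+\sum k_R\ \le\ (-N+C_3\Lambda)R^{d/2}.
\end{eqnarray*}
Choose $N=C_3\Lambda+1$. Then $\sum\varphi_RD_t\ge R^{d/2}$ on ${\cal A}\cap{\cal B}$. By Markov's inequality and Proposition B (iii),
$$\PP({\cal A}\cap{\cal B})\le CR^{d/2}\,\EE D_t(0)\le Cp .$$
Both events are decreasing in finitely many independent variables. By Harris' inequality [H], $\PP({\cal A})\PP({\cal B})\le\PP({\cal A}\cap{\cal B})$. The Berry--Esseen bound with moments of order $\min(q,3)$ shows that $\PP({\cal B})\ge c_\Lambda>0$ for $R\ge R_\Lambda$, uniformly under (\ref{hyp}). This proves (\ref{good}).

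We now remove the restriction on $S_R$. Let $\Lambda\ge m_0$ and
$$F=\sup_{R\ge R_\Lambda}R^{-d/2}\,\PP({\cal E}_R),$$
which is finite. Note that $R(m)\ge R$ and $R(m)^{d/2}\le Cm^\kappa R^{d/2}$. We add (\ref{good}) and the bounds of Proposition C (ii) for $m=2^j\Lambda$, $j\ge0$. The result is
$$F\le C_\Lambda\delta+C\sum_{j\ge0}(2^j\Lambda)^{\kappa-q}F\le C_\Lambda\delta+C_4\Lambda^{\kappa-q}F,$$
where $C_4$ does not depend on $\Lambda$. Fix $\Lambda$ so that $C_4\Lambda^{\kappa-q}\le1/2$. Then $F\le2C_\Lambda\delta$. For $R<R_\Lambda$, Proposition C (i) with $\xi'=\xi$ gives ${\cal E}_R\subset{\cal E}_{\lceil C_1R_\Lambda\rceil}$. Therefore
\begin{equation}\label{main}
\PP({\cal E}_R)\le C\delta R^{d/2}\qquad\mbox{for all }R\ge1,
\end{equation}
which proves (b). \hfill$\Box$

\subsection{Properties (c) and (d)}

We insert (\ref{main}) in Proposition C (ii) and sum over $m=2^j\Lambda$. For every $\Lambda\ge m_0$ and $k\in\{1,2\}$ with $k+\kappa<q$, this gives
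\begin{equation}\label{ui}
\EE\big[S_R^k;\ {\cal E}_R,\ S_R>\Lambda\big]\le C\Lambda^{k+\kappa-q}\,p .
\end{equation}
By (\ref{exps}), $k=1$ is always allowed, and $k=2$ is allowed if $q>6$.

Let $p\le2$, and put ${\cal H}=\{Q_R\cap Z_t\ne\emptyset\}\subset{\cal E}_R$ and $Y=1+S_R+W_R$. On $Q_{8R}$ we have $\Delta u_t\le-\xi+(2+W_R)R^{-d/2}$. So Proposition A (iv) and then (\ref{bal}) show that, on ${\cal H}$,
\begin{equation}\label{box}
\sum_{Q_{3R}}u_t\le CYR^{d+\alpha},\qquad\sum_{Q_R}D_t\le CYR^{d/2}.
\end{equation}
Outside ${\cal H}$ the deficit vanishes on $Q_R$. Taking expectations and using (a), we find a constant $c_1>0$ with
$$\EE[Y;\,{\cal H}]\ge c_1p .$$

If $Y>3\Lambda\ge3$, then $\max(S_R,W_R)>\Lambda$ and $Y\le3\max(S_R,W_R)$. Hence
$$Y\one_{\{Y>3\Lambda\}}\le3S_R\one_{\{S_R>\Lambda\}}+3W_R^2/\Lambda .$$
By (\ref{ui}) and Proposition B (ii),
$$\EE[Y;\ {\cal H},\ Y>3\Lambda]\le C(\Lambda^{1+\kappa-q}+\Lambda^{-1})\,p .$$
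Fix $\Lambda$ so large that the right side is at most $c_1p/2$. Then $\PP({\cal H},\,Y\le3\Lambda)\ge c_1p/(6\Lambda)$. Together with the first bound in (\ref{box}), this proves (c).

If $q>6$, then (\ref{main}), (\ref{ui}) with $k=2$, and Proposition B (ii) give $\EE[Y^2;\,{\cal H}]\le Cp$. The second bound in (\ref{box}) then proves (d). \hfill$\Box$

\section{Proof of Key Lemma II}

{\bf Proof of (a):} Let $\eta\ge0$ satisfy $\sum G\eta<\infty$. Let $u',D'$ correspond to the noise $\xi+\eta$, and put $w=u'-u$. By (\ref{stop}) and (\ref{mono}),
$$0\le w\le G*\eta,\qquad\Delta w=-\eta+(D-D'),\qquad D-D'\ge0 .$$
The function $G*\eta-w$ is nonnegative and satisfies $-\Delta(G*\eta-w)=D-D'$. By the maximum principle it is at least $(D-D')(0)\,G$. Evaluating at $0$ gives
\begin{equation}\label{lip}
0\le D(0)-D'(0)\le\sum h_\infty\eta .
\end{equation}

Now let $\eta=s\one_{\{x\}}$ with $s>0$, and suppose that $u'(0)=0$. Then $w(0)=0$, so
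$$D(0)-D'(0)=\eta(0)+\sum_{y\sim0}w(y).$$
For $x=0$ this is at least $s$. In particular, once the other variables are fixed, there is at most one value of $\xi(0)$ for which $u(0)=D(0)=0$. So the events $\{0\in Z\}$ and $\{D(0)>0\}$ agree almost surely, and $\EE_\nu D(0)=1/A$.

Next suppose also that $x\in Q_r\setminus\{0\}$ and $Z\cap Q_r=\{0\}$. Then $D=D'=0$ on $Q_r\setminus\{0\}$, so $\Delta w=-\eta$ there. Hence $w\ge s\,G_r(\cdot,x)$, where $G_r$ is the Dirichlet Green function of $Q_r\setminus\{0\}$. It follows that
$$D(0)-D'(0)\ge s\sum_{y\sim0}G_r(y,x)=s\,h_r(x).$$

If $D(0)>0$, then (\ref{lip}) shows that $u'(0)=0$ for small $s$. If $D(0)=0$, then $D'(0)=0$. Thus $D(0)$ is a Lipschitz function of $\xi(x)$, and almost surely
$$h_r(x)\,\one_{\{Z\cap Q_r=\{0\}\}}\le-\frac{\partial D(0)}{\partial\xi(x)}\le h_\infty(x)\,\one_{\{0\in Z\}}.$$
Gaussian integration by parts gives $\epsilon\,b(x)=-\EE[\partial D(0)/\partial\xi(x)]$, and the two inequalities in (a) follow. Taking $r=0$ and $x=0$ gives $b(0)=A$. \hfill$\Box$

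\medskip
{\bf Proof of (b):} Put $\beta(x)=-\EE_\nu\xi(x)$. For $g$ of finite support, write $\ell=\sum g\xi$. The event $\{0\in Z\}$ is the decreasing limit of the finite-dimensional convex sets $\{u_t(0)=0\}$. By the Brascamp--Lieb inequality [BrL], $\ell$ has variance at most $\|g\|_2^2$ under the Gaussian measure restricted to such a set, and under all its exponential tilts. Letting $t\to\infty$, we obtain
\begin{equation}\label{subg}
{\rm Var}_\nu(\ell)\le\|g\|_2^2,\qquad\EE_\nu e^{\ell}\le\exp\big(\EE_\nu\ell+\tfrac12\|g\|_2^2\big).
\end{equation}

Let $V_t=\xi(0)-\epsilon+\sum_{y\sim0}u_t(y)$, which is convex in $\xi$. Then $D_t(0)=(V_t)_-$. Indeed, $f_t(0)=V_t$ if $u_t(0)=0$, and $V_t\ge f_t(0)\ge0$ otherwise. By Pr\'ekopa's theorem [P], $s\mapsto\PP(V_t\le-s)$ is log-concave. Letting $t\to\infty$, we see that $T(s)=\nu(D(0)\ge s)$ is log-concave on $(0,\infty)$, with $T(0+)=1$. Hence $T(s+s')\le T(s)T(s')$. Integrating over $s,s'>0$ gives
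$$\EE_\nu D(0)^2\le2\,(\EE_\nu D(0))^2 .$$
We have $\sum g\,(\beta-b)={\rm Cov}_\nu(\ell,D(0))/\EE_\nu D(0)$. So the Cauchy--Schwarz inequality and (\ref{subg}) give
\begin{equation}\label{close}
\|b-\beta\|_2\le\sqrt2 .
\end{equation}

By Jensen's inequality, $\EE_\nu\ell\le\log\EE_\nu e^\ell\le\frac12\|g\|_2^2+\log(1/a)$. Taking $g=-\beta$ on larger and larger finite sets gives $\|\beta\|_2^2\le2\log(1/a)$. With (\ref{close}), this proves the bound on $\|b\|_2$.

Finally, $D(0)\le D_0(0)\le\epsilon+|\xi(0)|$. By (\ref{subg}) and (\ref{close}),
$$1/A=\EE_\nu D(0)\le\epsilon+|\beta(0)|+1\le A+4,$$
so $A\ge1/5$. \hfill$\Box$

\medskip
{\bf Proof of (c):} By stationarity, the mean of $\xi$ given $y\in Z$ is $-\beta(\cdot-y)$, and (\ref{subg}) also holds for this conditional law. Put $\psi=\beta-\beta(\cdot-y)$. By the Cauchy--Schwarz inequality,
\begin{eqnarray*}
\PP(0\in Z,\ y\in Z)&\le&\EE[e^{\ell};\,0\in Z]^{1/2}\ \EE[e^{-\ell};\,y\in Z]^{1/2}\\
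&\le&a\exp\Big(-\tfrac12\sum g\psi+\tfrac12\|g\|_2^2\Big).
\end{eqnarray*}
Taking $g=\psi/2$ on larger and larger finite sets gives $\nu(y\in Z)\le\exp(-\|\psi\|_2^2/8)$. By (\ref{close}), $\|\psi\|_2\ge\|b-b(\cdot-y)\|_2-2\sqrt2$. \hfill$\Box$

\medskip
{\bf Proof of (d):} For $d\ge5$, the norm $\lambda=\|h_\infty\|_2$ is finite. By (\ref{lip}) and monotonicity, adding $\eta\in\ell^2$ to $\xi$ decreases $D(0)$ by at most $\lambda\|\eta\|_2$. So every translate of $\{D(0)\ge s\}$ by a vector of norm less than $s/\lambda$ lies in $\{D(0)>0\}$, which has probability $a$. With $z=\Phi^{-1}(a)<0$, the Gaussian isoperimetric inequality [Bo] gives
$$\PP(D(0)\ge s)\le\Phi(z-s/\lambda).$$
We integrate over $s>0$ and use $\Phi(w)\le\Phi'(w)/|z|$ for $w\le z$. This gives
$$\epsilon=\EE D(0)\le\lambda\int_{-\infty}^z\Phi(w)\,dw\le\frac{\lambda a}{|z|},$$
which is (d). \hfill$\Box$

\end{document}
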